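\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\zee}{\mathbb{Z}}
\newcommand{\arr}{\mathbb{R}}
\newcommand{\cee}{\mathbb{C}}
\newcommand{\eff}{\mathbb{F}}
\newcommand{\cp}{\cee P^2}
\newcommand{\cpbar}{\overline{\cee P}{}^2}
\newcommand{\SW}{\mathcal{SW}}

\begin{document}

\title{Knotted spheres in rational surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rim surgery produces exotic copies of symplectic surfaces of positive genus. Here we obtain exotic copies of complex curves of genus zero. For every $m\geq 1$, the rational surface $\cp\#2m\cpbar$ contains a smooth rational curve with simply connected complement that is topologically isotopic to infinitely many smooth spheres with pairwise nondiffeomorphic exteriors. The first case is a curve of square $-9$ in $\cp\#2\cpbar$.

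The spheres are distinguished by Seiberg--Witten invariants for the orientation opposite to the complex one. With that orientation their exteriors can be capped off to give knot surgeries on elliptic surfaces. We also show that the spheres become smoothly equivalent to one another after a single blowup.
\end{abstract}

\maketitle

\section{Introduction}

The rim surgery construction of Fintushel and Stern \cite{FSrim} uses a knot $K\subset S^3$ to alter a surface $\Sigma$ in a 4-manifold near a circle on $\Sigma$. For a symplectic surface of genus $g\geq1$ with simply connected complement and nonnegative square, they obtained in this way infinitely many surfaces that are topologically but not smoothly equivalent. Mark \cite{mark} extended the result to the range $\Sigma.\Sigma\geq 2-2g$.

Both halves of this method fail for spheres. There is no essential circle along which to perform the surgery. Moreover, the exterior of a sphere of negative square is bounded by a lens space, so its relative invariants contain no more information than the invariants of the ambient manifold. Our purpose is to show that the conclusion can hold all the same, even for complex curves in very simple complex surfaces.

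\begin{theorem}\label{mainthm}
Fix $m\geq1$. Let $X\cong\cp\#2m\cpbar$ be obtained from the Hirzebruch surface $\eff_{10m-1}$ by blowing up $2m-1$ points off the negative section $\Sigma_0$. For each knot $K\subset S^3$ there is a smoothly embedded sphere $\Sigma_K\subset X$ with the following properties.
\begin{itemize}
\item The complement of $\Sigma_K$ is simply connected, and $\Sigma_K$ is topologically ambient isotopic to the complex curve $\Sigma_0$.
\item If $\Sigma_K$ and $\Sigma_{K'}$ have diffeomorphic exteriors, then $K$ and $K'$ have the same Alexander polynomial.
\end{itemize}
In particular, the topological isotopy class of $\Sigma_0$ contains infinitely many smooth spheres, no two of which are related by a diffeomorphism of $X$.
\end{theorem}

The usual source of smoothly inequivalent spheres with simply connected complement is an exotic family of closed manifolds that becomes standard after connected sum with $\cp$ or $S^2\times S^2$. One takes the obvious sphere in the new summand (see \cite{AKMR}). To use this idea in a rational surface, one would need suitable exotic definite manifolds, or exotic rational surfaces that become standard after a blowup. Exotic copies of $S^2\times S^2$ and $\cp\#\cpbar$ have recently been announced \cite{pencils}, but we do not know whether they have the latter property. Invariants of branched covers, as in \cite{miyazawa}, are unavailable when the complement is simply connected. Gauge theory for families, as in \cite{baraglia}, obstructs isotopies between surfaces that are related by a diffeomorphism. We know of no earlier family like that of Theorem \ref{mainthm} in a rational surface, or in any closed 4-manifold with $b_2\leq3$.

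The spheres are easy to describe when $m=1$. Perform a twisted rim surgery on a smooth cubic curve in $\cp$, and choose a circle on the resulting torus that crosses the rim surgery circle once. Surgery on the pair along this circle, with a suitable framing, turns the torus into a sphere of square $9$ and turns $\cp$ into $\cp\#(S^2\times S^2)$. Now reverse the orientation. For larger $m$ the cubic is replaced by a torus in $\#(2m-1)\cp$.

The main point is that the knotting survives the passage from torus to sphere. Write $n=10m-1$, and let $A$ be the linear plumbing of $n-1$ spheres of square $-2$.

\begin{theorem}\label{capthm}
Let $Z_K$ be the exterior of $\Sigma_K$, with the orientation opposite to that of $X$. Then $Z_K\cup A$ is obtained from the elliptic surface $E(m)$ by knot surgery along a regular fiber using $K$, together with, when $m$ is even, a logarithmic transformation of multiplicity $2$ along another regular fiber.
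\end{theorem}

The argument of \cite{mark} distinguishes surfaces by first blowing up. No such argument could apply to our spheres, as the first part of the next result shows.

\begin{theorem}\label{blowupthm}
Form connected sums away from the spheres.
\begin{enumerate}
\item The pairs $(X\#\cpbar,\Sigma_K)$ are all diffeomorphic.
\item For each $j\geq0$, the pairs $(X\#j\cp,\Sigma_K)$ represent infinitely many diffeomorphism types.
\end{enumerate}
\end{theorem}

Thus a single pair can be blown down smoothly in infinitely many inequivalent ways. The second part gives an infinite exotic family of spheres with simply connected complement in $a\cp\#b\cpbar$ whenever $a,b\geq1$ and $ab$ is even.

\subsection*{Outline of proof of Theorem \ref{mainthm}}
We work with the reversed orientation until the last step. A torus action on $N=\#(2m-1)\cp$ provides a torus $C\subset N$ of square $n$ whose exterior is an elliptic Lefschetz fibration over the disk, with $2m+1$ critical points. The fibers near the boundary are rim tori of $C$, so rim surgery on $C$ is knot surgery along a fiber. After the surgery that turns the knotted torus into a sphere, two things remain to be done:
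\begin{enumerate}
\item[i)] recovering the Alexander polynomial from the exterior of the sphere, and
\item[ii)] identifying the ambient manifold and the homology class of the sphere.
\end{enumerate}
For (i), note that the disk bundle of Euler number $+n$ over $S^2$ has the same oriented boundary as $A$. If we glue in $A$ instead of the disk bundle, the fibration extends over $S^2$ with $n$ further critical points, making $12m$ in all. This proves Theorem \ref{capthm}, and the knot surgery formula then applies. For (ii), the ambient manifold comes from $N$ by surgery on a circle, so it is standard. Reflections in spheres of square $-1$ carry the class of our sphere to that of $\Sigma_0$.

\begin{remark}\label{limits}
We do not treat rational surfaces with an odd number of blowups, nor the Hirzebruch surfaces themselves. For a sphere of negative square in one of these, the reversed and capped exterior has even $b^+$, so its Seiberg--Witten invariants give no information. We also leave open whether a curve of square $-1$ in a rational surface can have a smoothly inequivalent exotic copy.
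\end{remark}

\subsection*{Organization}
Section \ref{backgroundsec} states the results that we quote and proves a criterion for knot surgery to be trivial. The torus $C$ is constructed in section \ref{torussec}. In section \ref{spheresec} we define the spheres and carry out step (i). Section \ref{blowupsec} contains step (ii) and the proofs of Theorems \ref{blowupthm} and \ref{mainthm}.

\section{Background and Preliminary Results}\label{backgroundsec}

Throughout the paper $m\geq 1$ is fixed, and
\[
n=10m-1,\qquad k=2m-1,\qquad N=\#k\,\cp,\qquad
p=\begin{cases}1& m\text{ odd,}\\ 2& m\text{ even.}\end{cases}
\]
We write $\nu$ for a closed tubular neighborhood. The \emph{exterior} of a submanifold is the complement of the interior of such a neighborhood. The exterior of a knot $K$ is denoted $E_K$, its meridian and longitude $\mu$ and $\lambda$, and its symmetrized Alexander polynomial $\Delta_K$, with $\Delta_K(1)=1$. The unknot is $U$. Critical points of Lefschetz fibrations are modeled on $z_1z_2$ in orientation-preserving charts.

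\subsection{Knot surgery on elliptic surfaces}
Knot surgery along a torus $F$ of square zero replaces $\nu F$ by $S^1\times E_K$, with $\lambda$ glued to the meridian of $F$. A degree one map $E_K\to E_U$ gives a homology equivalence from the new manifold to the old one, equal to the identity outside the surgery region.

A logarithmic transformation of multiplicity $2$ along a regular fiber of an elliptic fibration removes the preimage of a small disk. It then glues back $T^2\times D^2$ so that $pt\times\partial D^2$ winds twice around the boundary of that disk.

By a theorem of Kas and Moishezon \cite[Theorem 8.1.12]{GS}, a genus one Lefschetz fibration over $S^2$ with $12m$ critical points and nonseparating vanishing cycles is isomorphic to the standard fibration on $E(m)$.

Let $Y$ be any manifold obtained from $E(m)$ by knot surgery along one regular fiber and, if $p=2$, a logarithmic transformation of multiplicity $2$ along another. It has the intersection form of $E(m)_p$, which is odd by our choice of $p$. The fiber class is $p$ times a primitive class. For these two facts see \cite[section 3.3]{GS}. We write $t$ for the element of the group ring of $H^2(Y;\zee)$ corresponding to that primitive class.

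\begin{theorem}[Fintushel--Stern \cite{FSblowdown,FSknot,FSsix}]\label{SWthm}
The Seiberg--Witten invariant of $Y$ is given up to sign by
\[
\SW_Y=\begin{cases}
\dfrac{(t^p-t^{-p})^{m-1}}{t-t^{-1}}\,\Delta_K(t^{2p})& m\geq2,\\[3mm]
\dfrac{\Delta_K(t^2)-1}{t-t^{-1}}& m=1.
\end{cases}
\]
When $m=1$ this means the small-perturbation invariant, which is a diffeomorphism invariant because $b^+=1$ and $b^-=9$.
\end{theorem}

\begin{cor}\label{SWcor}
The oriented diffeomorphism type of $Y$ determines $\Delta_K$.
\end{cor}

\begin{proof}
A diffeomorphism between two such manifolds matches their invariants up to sign. If the invariants are not constant, it matches the lines spanned by the basic classes, and so sends $t$ to $t^{\pm1}$. The formulas then show that the Alexander polynomials agree, since these are symmetric and take the value $1$ at $1$, except that for $m=1$ we must also exclude $\Delta_K-1=-(\Delta_{K'}-1)\neq0$. In that case the overall sign of the invariant is fixed by a choice of component of the positive cone, and we choose the component whose closure contains the fiber class. A diffeomorphism either preserves both the fiber class and this component, or reverses both. In the second case it replaces $\SW(t)$ by $-\SW(t^{-1})$, which equals $\SW(t)$. So no change of sign occurs.
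\end{proof}

\subsection{Rim surgery}\label{rimsec}
Let $C\subset N$ be an oriented surface with exterior $W$, and let $a\subset C$ be a simple closed curve. The \emph{rim torus} $F$ of $a$ is the union of the normal circles over $a$, pushed into the interior of $W$. Let $b\subset F$ be a normal circle, and choose a lift $a'\subset F$ of $a$. Let $W_K$ be the result of knot surgery along $F$ in which $S^1\times pt$ and $\mu$ are glued to copies of $a'$ and $b$ on a parallel rim torus.

There is then a diffeomorphism
\begin{equation}\label{rimeq}
W_K\cup\nu C\;\cong\;N
\end{equation}
equal to the identity outside a neighborhood $S^1\times B^3$ of $a$ \cite{FSrim}. Indeed, in each slice $B^3$ we have replaced an unknotted solid torus by $E_K$ so as to obtain a ball again. The image of $C$ under \eqref{rimeq} is the rim-surgered surface, and it is homologous to $C$. The idea of choosing $a'$ so as to control $\pi_1(W_K)$ is Kim's twist rim surgery \cite{kim}.

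\subsection{Topological isotopy}
We use the following uniqueness theorem.

\begin{theorem}[Lee--Wilczy\'nski \cite{LW}, Boyer \cite{boyer}]\label{topthm}
In a closed simply connected 4-manifold, two homologous locally flat spheres with simply connected complements are topologically ambient isotopic.
\end{theorem}

\subsection{Trivial knot surgeries}
The next lemma is needed only for Theorem \ref{blowupthm}. It is a version of the known arguments that dissolve knot surgery after stabilization \cite{akbulut,auckly,baykur}. We identify the boundaries of all the manifolds $S^1\times E_K$ with $S^1\times\mu\times\lambda$.

\begin{lemma}\label{trivlemma}
Fix $j\in\zee$. Let $Q_K$ be obtained from $S^1\times E_K$ by attaching a 2-handle along a linear curve of class $[\mu]+j[S^1]$ in the torus $S^1\times\mu\times pt$, with the framing given by that torus. Then there is a diffeomorphism $Q_K\to Q_U$ equal to the identity on the boundary.
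\end{lemma}

\begin{proof}
Let $\alpha:E_K\to S^1$ extend the meridional coordinate on $\partial E_K$. On the boundary, the diffeomorphism $(\theta,x)\mapsto(\theta+j\alpha(x),x)$ is independent of $K$. It preserves the torus $S^1\times\mu\times pt$ and carries $\mu$ to the attaching curve. So we may assume $j=0$.

Let $e_K:S^1\times D^2\to S^3$ be the zero-framed tubular neighborhood of $K$. Crossing changes give a regular homotopy from $e_K$ to an evenly framed neighborhood of the unknot. Introducing a kink and changing its crossing alters the framing by $\pm2$, so $e_K$ is regularly homotopic to $e_U$. Hence the embeddings $1\times e_K$ and $1\times e_U$ of $T^2\times D^2$ in $S^1\times S^3$ are regularly homotopic.

Let $T_0\subset T^2$ be the complement of an open disk $D$. Then $T_0\times D^2$ is a regular neighborhood of a graph. By general position we may suppose that the regular homotopy is injective on this graph at all times, and therefore on a small neighborhood of it. The two embeddings of $T_0\times D^2$ are thus isotopic. By isotopy extension their closed complements are diffeomorphic, compatibly with the parametrizations of the boundaries. These complements are $(S^1\times E_K)\cup(\overline D\times D^2)=Q_K$ and $Q_U$.
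\end{proof}

\section{Tori in Definite Manifolds}\label{torussec}

For $m=1$ the following proposition is the familiar fact that the complement of a plane cubic is diffeomorphic to the complement of an $I_9$ fiber in $E(1)$ (cf.\ \cite{AKO}). The proof is Symington's nodal trade \cite{symington}, which has been used outside the symplectic setting in \cite{CKW}. Closely related fibrations occur in Hayano's work on broken Lefschetz fibrations of genus one \cite{hayano}.

\begin{prop}\label{torusprop}
There is an oriented torus $C\subset N$ with the following properties.
\begin{enumerate}
\item The class of $C$ is characteristic, has square $n$, and has intersection number $3$ with some class in $H_2(N)$.
\item The exterior $W$ of $C$ has a genus one Lefschetz fibration $f:W\to D^2$ with $2m+1$ critical points and nonseparating vanishing cycles.
\item There is a fibration $C\to S^1$ by circles whose rim tori are the fibers of $f$ on and near $\partial W$.
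\item One of these circles $a$ has a lift $c$ to its rim torus that is a vanishing cycle of $f$.
\end{enumerate}
\end{prop}

\begin{proof}
The standard action of $T^2$ on $\cp$ is free away from a cycle of three invariant spheres, whose intersection points are the fixed points. The orbit space is a disk, with the cycle lying over its boundary. This description persists, with a longer cycle, if we blow up a fixed point using an equivariant complex chart that \emph{reverses} the orientation.

Such a blowup is a connected sum with $\cp$. It inserts a sphere of square $+1$ into the cycle and raises the squares of its two neighbors by $1$. It also changes the sign of the product of the intersection numbers of consecutive spheres. Indeed, this product does not depend on how the spheres are oriented, and with the orientations given by the chart one negative intersection is replaced by two.

After $2m-2$ such blowups we have an action on $N$ with orbit space a disk $P$, and a cycle of spheres $D_1,\ldots,D_{k+2}$ generating $H_2(N)$ with $\sum D_i.D_i=3k$. The number of blowups was even, so the spheres can be oriented to make all consecutive intersections positive. The class $D=\sum[D_i]$ then satisfies
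\[
D.D_i=D_i.D_i+2,\qquad D.D=3k+2(k+2)=n.
\]
Some $D_i$ has square $1$, so $D$ has all the properties in (1).

Near each fixed point choose orientation-preserving coordinates $(z_1,z_2)$ in which the two spheres are the axes with their complex orientations, and the action is standard up to an automorphism of $T^2$. In these coordinates the orbit map is $\rho\circ\pi$, where
\[
\pi(z_1,z_2)=(|z_1|^2-|z_2|^2,\;z_1z_2)\in\arr\times\cee,\qquad \rho(x,w)=(x,|w|).
\]
The map $\pi$ is the quotient by the circle $(e^{i\theta},e^{-i\theta})$, and is a circle bundle away from the origin. For small $\epsilon>0$, choose a diffeomorphism $g$ of $\arr\times\cee$, supported in a small ball, such that
\[
g(x,u+iv)=(u,(\epsilon+v)e^{ix})
\]
near the origin. This is possible because the displayed germ preserves orientation. Define $f:N\to P$ by replacing $\rho\pi$ with $\rho g\pi$ in each of these charts, and put $C=f^{-1}(\partial P)$.

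In each chart $C$ is the preimage under $\pi$ of a line that misses the origin and agrees with $\arr\times0$ outside a small ball. It is therefore an annulus joining the two axes. The orientations of the line and the circle orient this annulus compatibly with both axes, as one sees by comparison with the complex curves $\pi^{-1}(\arr\times w)$. So $C$ is an oriented torus representing $D$, and $f$ fibers it by circles over $\partial P$.

Over the interior of $P$, the map $f$ is a submersion except at the $k+2=2m+1$ fixed points, and its regular fibers are tori. Near a fixed point it is $z_1z_2$ plus a constant, after identifying $\arr^2$ with $\cee$. The vanishing cycle is a fiber of $\pi$, which is nonseparating.

Take a collar of $\partial P$ free of critical values, whose transverse arcs are given by $x=\mathrm{const}$ in the charts. The preimage of each arc is a solid torus whose core is a fiber of $C\to\partial P$. The preimage of the collar is thus a tubular neighborhood of $C$, in which the normal disks may be taken to be meridian disks of these solid tori. Letting $\nu C$ be the preimage of the outer half of the collar gives (2) and (3). Finally, the solid torus over the arc $x=0$ in one of the charts is a circle bundle over a disk by means of $g\pi$. Its central fiber is a circle $a\subset C$, and a fiber $c$ on its boundary is both a lift of $a$ and a vanishing cycle. This proves (4).
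\end{proof}

\section{Spheres and their exteriors}\label{spheresec}

\subsection{Construction of the spheres}
Let $C$, $W$, $a$ and $c$ be as in Proposition \ref{torusprop}. Let $F$ be the rim torus of $a$, which is a regular fiber of $f$, and let $b\subset F$ be a normal circle of $C$. Define $W_K$ as in section \ref{rimsec}, using the lift
\[
a'=c+b.
\]
The vanishing cycle $c$ then has class $[S^1]-[\mu]$ in the boundary of $S^1\times E_K$.

\begin{lemma}\label{pi1lemma}
The group $\pi_1(W_K)$ is cyclic and generated by $b$.
\end{lemma}

\begin{proof}
Since $W$ is obtained from $\nu F$ by attaching 2-handles along the vanishing cycles, $W_K$ is obtained from $S^1\times E_K$ in the same way. Hence $\pi_1(W_K)$ is a quotient of $\zee\times\pi_1(E_K)$. The handle along $c$ identifies $\mu$ with the generator of the central factor $\zee$. The conjugates of $\mu$ generate $\pi_1(E_K)$, so the quotient is generated by $\mu=b$.
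\end{proof}

Choose a simple closed curve $\delta\subset C$ that maps with degree $p$ under $C\to S^1$. Since $b$ generates $H_1(W)$, there is a lift $\delta'\subset\partial W$ of $\delta$ that is homologous to $b$ in $W$. The homology equivalence $W_K\to W$ shows that the same holds in every $W_K$.

Identify the part of $\nu C$ over an annular neighborhood of $\delta$ with $S^1\times I\times D^2$, using the trivialization in which $\delta'$ is constant. Let $M_K$ be obtained from $W_K\cup\nu C$ by surgery along $\delta$, that is, by replacing $S^1\times(I\times D^2)$ with
\[
D^2\times\partial(I\times D^2)=(D^2\times\partial I\times D^2)\cup(D^2\times I\times\partial D^2).
\]
The manifold $M_K$ contains the sphere
\[
S_K=\bigl(C\setminus(S^1\times I)\bigr)\cup(D^2\times\partial I\times0),
\]
whose exterior is
\begin{equation}\label{exterior}
Z_K=W_K\cup(D^2\times I\times\partial D^2).
\end{equation}
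Attaching the last piece adds no generators to the fundamental group, and it kills $\delta'$. By Lemma \ref{pi1lemma} and the choice of $\delta'$, \emph{the exterior $Z_K$ is simply connected.}

Together with a collar of $\partial W_K$, the last piece of \eqref{exterior} forms a principal circle bundle $R$ over the 3-manifold
\[
V^\circ=(C\times I)\cup(\text{a 2-handle along }\delta),
\]
which is a cobordism from $C$ to $S^2$. Thus $Z_K=W_K\cup R$, where $R$ is independent of $K$. The bundle $R$ restricts on the two ends to the normal circle bundles of $C$ and $S_K$. In particular $S_K.S_K=n$.

\subsection{Capping off}
We use the Gibbons--Hawking description \cite{GH} of the plumbing $A$. Consider the smooth complex surface
\[
\{(z_1,z_2,w)\in\cee^3\;:\;z_1z_2=(w-1)(w-2)\cdots(w-n)\},
\]
with the circle action $(e^{i\theta}z_1,e^{-i\theta}z_2,w)$. The orbit map is $(|z_1|^2-|z_2|^2,w)\in\arr\times\cee$, and $A$ is the preimage of a large ball $B$ centered at the origin. This is the Milnor fiber of the $A_{n-1}$ singularity, so it is simply connected and spin.

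The action is free except at the $n$ points $(0,0,j)$. These are also the critical points of the holomorphic function $w$, and they are nondegenerate. At each of them the weights of the action are $(1,-1)$. A small sphere about a fixed point is therefore the oriented boundary of the disk bundle of Euler number $+1$, with the orbits as fibers. (The weights $(1,1)$ would give the tautological bundle, of Euler number $-1$.) Adding these contributions, we see that $\partial A\to\partial B$ is the oriented boundary of the disk bundle of Euler number $n$. So we may glue by an isomorphism of circle bundles to form the closed oriented manifold
\[
Y_K=Z_K\cup A.
\]

\begin{prop}\label{capprop}
The manifold $Y_K$ is obtained from $E(m)$ by knot surgery along a regular fiber using $K$ and, if $p=2$, a logarithmic transformation of multiplicity $2$ along another.
\end{prop}

\begin{proof}
Put $G=R\cup A$, so that $Y_K$ is the result of knot surgery on $W\cup G$ along $F$. The circle acts on $G$ with orbit space $V=V^\circ\cup B$. This is a solid torus with boundary $C$ and meridian $\delta$. Write $V$ as the union of a collar $C\times I$ and a smaller solid torus $V'$. The fibration $C\to S^1$ extends to a projection $C\times I\to S^1\times I$. Embeddings of a ball in $V$ are unique up to isotopy and reflection, so we may arrange that $B$ lies in the interior of the collar, and that on $B$ the projection is given by $w$ in a local coordinate on $S^1\times I$.

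The part of $G$ over $C\times I$ now maps to $S^1\times I$ as a Lefschetz fibration with $n$ critical points. Its regular fibers are principal circle bundles over circles, hence tori, and its vanishing cycles are orbits, hence nonseparating. By Proposition \ref{torusprop}(3) it agrees with $f$ along $\partial W$. Together the two give a genus one Lefschetz fibration over a disk with
\[
(2m+1)+n=12m
\]
critical points. Its boundary is a circle bundle over $\partial V'$, and this bundle is trivial because it extends over $V'$.

Fill $\partial V'$ with a solid torus $V''=S^1\times D^2$ whose projection to $D^2$ extends the given map $\partial V'\to S^1$, and extend the circle bundle over $V''$. This closes up the Lefschetz fibration by adding a neighborhood of a regular fiber. By the theorem of Kas and Moishezon, the result is $E(m)$.

If $p=1$ we may take $V''=V'$, with its given bundle, and then $W\cup G=E(m)$. If $p=2$, then $W\cup G$ is obtained from $E(m)$ by replacing the copy of $T^2\times D^2$ over $V''$ with the one over $V'$. The new meridian lies over $\delta$, so it winds twice around the base circle. This is a logarithmic transformation of multiplicity $2$. In either case $F$ is a regular fiber away from $V''$.
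\end{proof}

\begin{lemma}\label{extendlemma}
Every diffeomorphism of $\partial A$ preserves orientation and extends to a diffeomorphism of $A$.
\end{lemma}

\begin{proof}
The boundary is the lens space $L(n,n-1)$, and $n>2$. By \cite{bonahon,HR}, its full mapping class group has order two. Complex conjugation is an orientation-preserving diffeomorphism of $A$ that reverses the orbits. It therefore acts by $-1$ on $\pi_1(\partial A)=\zee/n$, and represents the nontrivial mapping class.
\end{proof}

\begin{cor}\label{distinctcor}
If $Z_K$ and $Z_{K'}$ are diffeomorphic, then $\Delta_K=\Delta_{K'}$.
\end{cor}

\begin{proof}
By Lemma \ref{extendlemma}, a diffeomorphism $Z_K\to Z_{K'}$ preserves orientation and extends to a diffeomorphism $Y_K\to Y_{K'}$. Apply Proposition \ref{capprop} and Corollary \ref{SWcor}.
\end{proof}

\begin{cor}\label{ordinarycor}
The class $[S_K]\in H_2(M_K)$ is primitive and is not characteristic.
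\end{cor}

\begin{proof}
It is primitive because $H_1(Z_K)=0$. If it were characteristic, $Z_K$ would be spin. Now $A$ is spin, and $\partial A$ has a unique spin structure because $n$ is odd. So $Y_K$ would be spin, whereas its intersection form is odd.
\end{proof}

\section{Blowing up}\label{blowupsec}

We first recognize $M_K$, with its orientation reversed, as a blown-up Hirzebruch surface.

\begin{prop}\label{ambientprop}
For every $K$ there is an orientation-reversing diffeomorphism $M_K\to X$ carrying $[S_K]$ to $[\Sigma_0]$.
\end{prop}

\begin{proof}
By \eqref{rimeq}, $M_K$ is obtained from $N$ by surgery along a circle, which we continue to call $\delta$. Let $\Theta$ be the class of the belt sphere $pt\times\partial(I\times D^2)$. This sphere meets $S_K$ in two points of opposite sign, so $S_K.\Theta=0$. Excision gives
\[
H_2(M_K)/\zee\Theta\;\cong\;H_2(N,\delta),
\]
and under this isomorphism intersection with $\Theta$ becomes the boundary map to $H_1(\delta)$. In particular $\Theta^\perp/\zee\Theta$ is isometric to $H_2(N)$, with $[S_K]$ corresponding to $[C]$.

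Let $d$ be the divisibility of $[C]$, so that $d$ divides $3$ by Proposition \ref{torusprop}(1). As $\sigma$ runs through the classes with $\sigma.\Theta=1$, the numbers $\sigma.S_K$ fill out a residue class modulo $d$. This residue class is prime to $d$ because $[S_K]$ is primitive. We can therefore choose $\sigma$ with
\[
\sigma.\Theta=1,\qquad\sigma.S_K=\pm1.
\]
Since $[C]$ is characteristic, $S_K.y\equiv y.y\pmod2$ for all $y\in\Theta^\perp$. But $[S_K]$ is not characteristic, and $H_2(M_K)=\Theta^\perp\oplus\zee\sigma$. Hence $\sigma.\sigma$ is even, and after adding a multiple of $\Theta$ we have $\sigma.\sigma=0$.

As $N$ is simply connected, the image of $\sigma$ in $H_2(N,\delta)$ is represented by an immersed disk bounded by $\delta$. Pushing the double points off the boundary makes the disk embedded. The surgery along $\delta$ can be performed inside a 4-ball neighborhood of this disk. It then exhibits $M_K$ as the connected sum of $N$ with an $S^2$-bundle over $S^2$ whose homology is spanned by $\Theta$ and $\sigma$ \cite[section 5.2]{GS}. The form on this span is even, so the bundle is $S^2\times S^2$, and $\Theta$ and $\sigma$ are the classes of its factors up to sign.

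Now reverse the orientation. We obtain $(S^2\times S^2)\#k\cpbar$, with exceptional classes $E_1,\ldots,E_k$. After adjusting the signs of $\Theta$ and $\sigma$, we have $\Theta.\sigma=1$ and
\[
[S_K]=\Theta+\textstyle\sum a_iE_i.
\]
The $a_i$ are odd because $[C]$ is characteristic.

If a class $e$ is represented by a smooth sphere of square $-1$, then the reflection $y\mapsto y+2(y.e)e$ is induced by an orientation-preserving diffeomorphism, coming from complex conjugation on the corresponding $\cpbar$ summand. We apply this to $e=E_i$ and $e=\sigma-E_i$. Both reflections preserve the set of classes of the form $\Theta+r\sigma+\sum a_jE_j$, and leave $a_j$ unchanged for $j\neq i$. They replace $a_i$ by $-a_i$ and by $-a_i-2$, respectively. So we can arrange that every $a_i$ equals $-1$. The square of the class is $-n$, which forces $2r-k=-n$, and the class has become
\[
\Theta-4m\sigma-E_1-\cdots-E_k.
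\]

Regard $S^2\times S^2$ as a sphere bundle with fiber class $\sigma$. It has a smooth section of class $\Theta-4m\sigma$, and can be identified with $\eff_{8m}$ so that this section is the negative one. The displayed class is then that of the proper transform of the section, after blowing up $k$ distinct points on it. The proper transforms of the fibers through these points are disjoint exceptional curves missing the section. Contracting them gives $\eff_{8m+k}=\eff_n$. This identifies the blown-up surface and its section with $(X,\Sigma_0)$ as a smooth pair.
\end{proof}

Define $\Sigma_K\subset X$ to be the image of $S_K$ under such a diffeomorphism. Its exterior, with the orientation reversed, is $Z_K$. Thus Proposition \ref{capprop} proves Theorem \ref{capthm}.

\begin{proof}[Proof of Theorem \ref{blowupthm}]
(1) We must show that the pair $(M_K\#\cp,S_K)$ is independent of $K$. The Lefschetz thimble of $c$ is the core of a 2-handle in $W_K$ attached to $S^1\times E_K$. Its attaching circle has class $\pm([\mu]-[S^1])$, and its framing is $-1$ relative to the fiber $S^1\times\mu\times pt$. Tube the thimble to a line in the new $\cp$ summand. This gives an embedded disk with the same boundary and with framing $0$, still disjoint from $S_K$.

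The union of $S^1\times E_K$ with a neighborhood of this disk is the manifold $Q_K$ of Lemma \ref{trivlemma}, with $j=-1$. The complement of $Q_K$, the sphere it contains, and the gluing map are all independent of $K$. The diffeomorphism $Q_K\to Q_U$ therefore extends by the identity to a diffeomorphism of pairs.

(2) By Lemma \ref{extendlemma}, the pair $(X\#j\cp,\Sigma_K)$ determines the oriented diffeomorphism type of $Y_K\#j\cpbar$. Consider the largest absolute value of a Seiberg--Witten invariant of this manifold, taken over both chambers if $b^+=1$. It is a diffeomorphism invariant. It is finite because only finitely many invariants are nonzero for a fixed metric and perturbation, and crossing a wall changes an invariant by $\pm1$. By the blowup formula and Theorem \ref{SWthm}, it is at least the absolute value of the leading coefficient of $\Delta_K$ whenever $\Delta_K\neq1$. These coefficients are unbounded as $K$ runs through the twist knots.
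\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
The exterior of $\Sigma_K$ is diffeomorphic to $Z_K$, which is simply connected. The complement of $\Sigma_0$ is also simply connected, since a fiber of the ruling meets $\Sigma_0$ transversely in one point. The two spheres are homologous by Proposition \ref{ambientprop}, so they are topologically ambient isotopic by Theorem \ref{topthm}.

By Corollary \ref{distinctcor}, the diffeomorphism type of the exterior of $\Sigma_K$ determines $\Delta_K$. A sequence of knots with distinct Alexander polynomials therefore gives infinitely many spheres in the topological isotopy class of $\Sigma_0$, no two of which are related by a diffeomorphism of $X$.
\end{proof}

\end{document}
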